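\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\defn}[1]{{\sf #1}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Reducing reflection factorizations in infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a finite Coxeter group, Hurwitz moves transform every reflection factorization into a reduced one followed by pairs of equal reflections. This is due to Lewis and Reiner, and Wegener and Yahiatene gave a uniform proof. We determine all Coxeter groups of finite rank with this property: each irreducible component has to be finite or of type $\widetilde A_n$ with $n\le 4$. For factorizations that generate the group, the property holds if and only if each component is finite or affine. Every other Coxeter group has arbitrarily long factorizations of elements of reflection length two in which Hurwitz moves never produce a repeated factor. We also extend Wegener and Yahiatene's characterization of maximal parabolic quasi-Coxeter elements to all reflection lengths.
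\end{abstract}

\maketitle

\section{Introduction}

Any word in the simple reflections of a Coxeter system $(W,S)$ can be brought into reduced form by applying braid relations and cancelling equal neighbours. In the \textit{dual approach} of Bessis \cite{Bes03} one uses the set $T$ of all reflections as generators, and the part of the braid relations is played by the \textit{Hurwitz moves}
\[
(\ldots,t,t',\ldots)\sim(\ldots,tt't,t,\ldots).
\]
This paper is about the dual form of the cancellation procedure. We say that a reflection factorization of $w\in W$ \textit{reduces} if Hurwitz moves transform it into a tuple
\[
(r_1,\ldots,r_m,q_1,q_1,\ldots,q_k,q_k)\qquad\text{with } m=\ell_T(w),
\]
where $\ell_T$ is the reflection length.

Lewis and Reiner \cite[Corollary 1.4]{LR16} showed that in a finite Coxeter group every reflection factorization reduces. Wegener and Yahiatene \cite[Theorem 1.1]{WY23} found a proof without case distinctions, and they observed that the statement is false in type $\widetilde B_2$ \cite[Example 4.4]{WY23}. For arbitrary Coxeter groups they proved a weaker statement, with the usual length $\ell_S(w)$ in place of $\ell_T(w)$ \cite[Lemma 2.3]{WY20}. Our first main result gives the exact range of the Lewis--Reiner theorem. Throughout the paper, Coxeter systems have finite rank.

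\begin{theorem}\label{thm:A}
Let $(W,S)$ be a Coxeter system. Every reflection factorization in $W$ reduces if and only if each irreducible component of $(W,S)$ is finite or of type $\widetilde A_1$, $\widetilde A_2$, $\widetilde A_3$ or $\widetilde A_4$.
\end{theorem}

Hurwitz moves never leave the subgroup generated by the factors. In the example of type $\widetilde B_2$ this subgroup contains no reduced factorization of the product. One may therefore hope for a general theorem in which reflection length is measured in the generated subgroup. We settle this version as well.

\begin{theorem}\label{thm:B}
For a Coxeter system $(W,S)$ the following are equivalent.
\begin{enumerate}
\item[(a)] Each irreducible component of $(W,S)$ is finite or affine.
\item[(b)] Every reflection factorization whose factors generate $W$ reduces.
\item[(c)] Every reflection factorization reduces in the Coxeter group generated by its factors.
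\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:B} is case-free. In affine groups we obtain more, namely a necessary and sufficient condition for an individual factorization to reduce (Theorem \ref{thm:affine}). It builds on the approach to reflection length of Lewis, McCammond, Petersen and Schwer \cite{LMPS19}. The Hurwitz action on \textit{reduced} factorizations in affine groups has been studied by Wegener, for quasi-Coxeter elements in \cite{Weg20} and for all elements in type $\widetilde A_n$ in \cite{Weg26a}.

Call an irreducible Coxeter system \textit{indefinite} if it is neither finite nor affine. For these systems reduction fails by an arbitrarily large margin.

\begin{theorem}\label{thm:C}
Let $(W,S)$ be an indefinite Coxeter system of rank $n$ and let $N\ge n$. There is a tuple of $2N$ reflections which generates $W$, whose product has reflection length $2$, and whose Hurwitz orbit contains no tuple with two equal entries.
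\end{theorem}

The reflection length $2$ cannot be lowered, because in any Coxeter group all factorizations of an element of finite order reduce (Corollary \ref{cor:finord}).

The positive results rest on a normal form for generating factorizations of elements of a parabolic subgroup, which holds in every Coxeter group (Theorem \ref{thm:split}). It has a second application. Recall that $w$ is a \textit{quasi-Coxeter element} if it has a reduced reflection factorization with $|S|$ factors that generate $W$. Quasi-Coxeter elements of parabolic subgroups are called \textit{parabolic quasi-Coxeter elements}. We write $\le_T$ for the absolute order and $P(x)$ for the parabolic closure of $x$.

\begin{theorem}\label{thm:D}
Let $(W,S)$ be a Coxeter system. An element $x\in W$ is a parabolic quasi-Coxeter element if and only if $x\le_T w$ for some quasi-Coxeter element $w$ and the rank of $P(x)$ is at most $\ell_T(x)$. In this case the rank of $P(x)$ equals $\ell_T(x)$.
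\end{theorem}

For $\ell_T(x)=|S|-1$ this is \cite[Theorem 1.3]{WY23}. For finite and affine groups it is \cite[Corollary 6.11]{BGRW17} and \cite[Corollary 1.5]{WY23}, respectively. The elements below a \textit{Coxeter} element of an arbitrary Coxeter group have recently been described by Wegener \cite{Weg26b}.

\section{Background}

\subsection{Generalities on Coxeter groups}
We refer to \cite{Hum90} for the basic theory. Let $(W,S)$ be a Coxeter system with identity $e$, length function $\ell$ and set of reflections $T$. For $I\subseteq S$ put $W_I=\langle I\rangle$. The conjugates of $W_I$ are the \defn{parabolic subgroups} of rank $|I|$, and $P(x)$ is the smallest parabolic subgroup containing $x$. Each $W_I$ is a lower set in the Bruhat order. The \defn{reflection length} $\ell_T(w)$ is the least number of reflections with product $w$, and $x\le_Tw$ means $\ell_T(x)+\ell_T(x^{-1}w)=\ell_T(w)$.

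By a theorem of Tits, every finite subgroup of $W$ lies in a finite parabolic subgroup \cite[Theorem 12.3.4]{Dav08}. An indefinite Coxeter group contains a non-abelian free group \cite{dlH87}.

\subsection{Reflection subgroups}
Let $R\subseteq T$ be finite and $W'=\langle R\rangle$. Dyer attached to $W'$ a \defn{canonical simple system} $\chi(W')\subseteq T$, with $\chi(W)=S$. We need the following properties.
\begin{enumerate}
\item[(D1)] The pair $(W',\chi(W'))$ is a Coxeter system of rank at most $|R|$. Its set of reflections is $W'\cap T$, and this is the set of $W'$-conjugates of elements of $R$ \cite[Theorem 3.3 and Corollary 3.11]{Dye90}.
\item[(D2)] We have $R=\chi(W')$ if and only if $\{r,r'\}=\chi(\langle r,r'\rangle)$ for all $r,r'\in R$ \cite[Proposition 3.5]{Dye90}.
\item[(D3)] If $x<y$ in the Bruhat order of $(W',\chi(W'))$, then $x<y$ in the Bruhat order of $(W,S)$ \cite[Theorem 1.4]{Dye91}. In particular, if $\chi(W')=\{p,p'\}$, then $p<q$ and $p'<q$ for every other reflection $q\in W'$.
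\end{enumerate}

\subsection{Reflection factorizations and the Hurwitz action}
A tuple $\bt=(t_1,\ldots,t_N)\in T^N$ is a \defn{reflection factorization} of $\pi(\bt)=t_1\cdots t_N$. It is \defn{reduced} if $N=\ell_T(\pi(\bt))$. The braid group on $N$ strands acts on $T^N$, the generator $\sigma_i$ replacing $(t_i,t_{i+1})$ by $(t_it_{i+1}t_i,t_i)$. We write $\bt\sim\bt'$ for tuples in the same orbit. The product $\pi(\bt)$ and the subgroup $\langle\bt\rangle$ generated by the entries are constant on orbits.

A pair $(q,q)$ is called a \defn{double}. We call $\bt$ \defn{taut} if no tuple in its orbit has two equal entries. An entry can be moved to any position without being changed. Hence a tuple which is not taut is equivalent to one that begins with a double, and reduced tuples are taut. Tautness is preserved by conjugating, by reversing the order, and by passing to an initial segment.

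We have $(t,q,q)\sim(q,q,t)$ and $(t,q,q)\sim(tqt,tqt,t)\sim(t,tqt,tqt)$. This gives the following well-known rules, which we use freely.

\begin{lemma}\label{lem:doubles}
Without changing the other entries of a tuple, Hurwitz moves can shift a double to any position and can conjugate it by any element of the group generated by the other entries. Every tuple is equivalent to a taut tuple followed by doubles.
\end{lemma}

We use two results from \cite{WY23}. The first is the theorem that we extend.

\begin{theorem}[{\cite[Corollary 1.4]{LR16}, \cite[Theorem 1.1]{WY23}}]\label{thm:LR}
In a finite Coxeter group every reflection factorization reduces.
\end{theorem}

The second is \cite[Proposition 3.4]{WY23} for paths starting at $e$: every taut tuple is equivalent to a tuple $(r_1,\ldots,r_N)$ such that $e<r_1<r_1r_2<\cdots<r_1\cdots r_N$ in the Bruhat order. Since $W_I$ is a lower set, this has the following consequence.

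\begin{lemma}\label{lem:descent}
If $\bt$ is taut and $\pi(\bt)\in W_I$, then all entries of $\bt$ lie in $W_I$. In particular, the product of a non-empty taut tuple is not $e$.
\end{lemma}

\subsection{Weyl groups and affine Coxeter groups}
Let $\Phi$ be an irreducible crystallographic root system in a Euclidean space $V$, with Weyl group $W_\Phi$. The corresponding affine Coxeter group $W$ has the reflections
\[
s_{\alpha,k}\colon v\mapsto s_\alpha(v)+k\alpha^\vee\qquad(\alpha\in\Phi,\ k\in\ZZ).
\]
The product $s_{\alpha,k}s_{\alpha,l}$ is the translation by $(k-l)\alpha^\vee$. Taking linear parts gives a homomorphism $p\colon W\to W_\Phi$ which commutes with the Hurwitz action. The stabilizer in $W$ of a point of $V$ is finite and generated by reflections \cite[Theorem 4.8]{Hum90}.

For $w\in W$ put $\Mov(w)=\{w(v)-v\mid v\in V\}$. This is a translate of the linear subspace $\Mov(p(w))$, and it lies in the span of the roots of any reflection factorization of $w$. By Carter \cite[Lemma 2]{Car72}, an element $u$ of a finite real reflection group has reflection length $\dim\Mov(u)$. Thus $\Mov(u)$ is spanned by the roots of any reduced factorization of $u$.

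\section{Parabolic subgroups and the Hurwitz action}

In this section $(W,S)$ is an arbitrary Coxeter system. We show that Dyer's algorithm for computing $\chi$ \cite[Proposition 3.7]{Dye90} can be carried out on doubles by Hurwitz moves. The combination of this algorithm with Lemma \ref{lem:descent} is modelled on the proof of \cite[Theorem 1.3]{WY23}. We begin in rank two; compare \cite[Section 4]{LR16}.

\begin{lemma}\label{lem:dihedral}
Let $r\ne q$ be reflections and $W'=\langle r,q\rangle$.
\begin{enumerate}
\item[(a)] No triple of reflections of $W'$ is taut.
\item[(b)] If $q'\in T$ and $\langle r,q'\rangle=W'$, then $(r,q,q)\sim(r,q',q')$.
\item[(c)] If $\chi(W')=\{p,p'\}$, then $(r,r,q,q)\sim(p,p,p',p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflections of $W'$ are the elements $r_i=(qr)^ir$ with $i\in\ZZ$, and $r_ir_jr_k=r_{i-j+k}$. The triples with product $r$ are therefore $\tau(i,k)=(r_i,r_{i+k},r_k)$. We compute
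\[
\sigma_1\tau(i,k)=\tau(i-k,k),\qquad \sigma_2\tau(i,k)=\tau(i,i+k).
\]
These two substitutions generate $\mathrm{SL}_2(\ZZ)$. Hence $\tau(i,k)\sim\tau(0,d)=(r,r_d,r_d)$ for $d=\gcd(i,k)$. Since any two consecutive $r_i$ may serve as $r$ and $q$, this proves (a).

For (b) let $m$ be the order of $qr$, with $m=0$ if the order is infinite. Then $q'=r_k$ with $\gcd(m,k)=1$, and $(r,q',q')=\tau(m,k)\sim\tau(0,1)=(r,q,q)$.

For (c) consider the elements $x\in W'$ for which conjugation by $x$ maps $(r,r,q,q)$ into its own orbit. They form a subgroup, which contains $r$ and $q$ by Lemma \ref{lem:doubles} and so equals $W'$. By (D1), $p$ is conjugate in $W'$ to $r$ or to $q$. After conjugating, and interchanging the doubles if necessary, we may thus assume $r=p$. Now apply (b) to the last three entries.
\end{proof}

\begin{theorem}\label{thm:split}
Let $I\subseteq S$ and let $\bt$ be a tuple of reflections with $\langle\bt\rangle=W$ and $\pi(\bt)\in W_I$. Then
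\begin{equation}\label{eq:split}
\bt\sim(\bu,q_1,q_1,\ldots,q_k,q_k)
\end{equation}
with $\langle\bu\rangle=W_I$ and $\{q_1,\ldots,q_k\}=S\setminus I$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:doubles} and \ref{lem:descent} there is an equivalence \eqref{eq:split} in which all entries of $\bu$ lie in $W_I$ and no $q_j$ does. Choose one for which $\sum_j\ell(q_j)$ is minimal. Put $G=\langle\bu\rangle$ and $R=\chi(G)\cup\{q_1,\ldots,q_k\}$. We claim that any two distinct elements of $R$ form the canonical simple system of the group they generate. For two elements of $\chi(G)$ this follows from (D2).

Let $q_i\ne q_j$ and suppose that $\chi(\langle q_i,q_j\rangle)=\{p,p'\}\ne\{q_i,q_j\}$. Then $\ell(p)+\ell(p')<\ell(q_i)+\ell(q_j)$ by (D3). Lemma \ref{lem:dihedral}(c) replaces the two doubles by $(p,p)$ and $(p',p')$. If one of the new doubles lies in $W_I$, we add it to $\bu$. The sum of the lengths has decreased, a contradiction.

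Now let $r\in\chi(G)$ and $W'=\langle r,q_j\rangle$. If $r\notin\chi(W')$, then both elements of $\chi(W')$ are below $r$ by (D3). They would lie in $W_I$, and so would $q_j$. Hence $\chi(W')=\{r,p\}$ with $p\notin W_I$ (this is also \cite[Proposition 3.7]{WY23}). Suppose that $p\ne q_j$, so that $\ell(p)<\ell(q_j)$. By (D1) we have $r=xux^{-1}$ for some $x\in G$ and some entry $u$ of $\bu$. Conjugate the double $(q_j,q_j)$ by $x^{-1}$ and place it behind $u$. Lemma \ref{lem:dihedral}(b) gives
\[
(u,\,x^{-1}q_jx,\,x^{-1}q_jx)\sim(u,\,x^{-1}px,\,x^{-1}px).
\]
Moving the double back and conjugating it by $x$, we have replaced $q_j$ by $p$. This again contradicts minimality, and the claim is proved.

The set $R$ generates $W$, so $R=\chi(W)=S$ by (D2). As $\chi(G)=R\cap W_I$, we obtain $\chi(G)=I$ and $\{q_1,\ldots,q_k\}=S\setminus I$.
\end{proof}

We also record a direct consequence of Theorem \ref{thm:LR} and Lemma \ref{lem:descent}.

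\begin{corollary}\label{cor:finord}
If $w\in W$ has finite order, then every reflection factorization of $w$ reduces.
\end{corollary}

\begin{proof}
After conjugation, $w$ lies in a finite subgroup $W_I$. By Lemma \ref{lem:descent} every taut factorization of $w$ has its entries in $W_I$, and by Theorem \ref{thm:LR} it is reduced in $W_I$. So all taut factorizations of $w$ have the same length. This length is $\ell_T(w)$, since reduced factorizations are taut.
\end{proof}

\section{Reflection factorizations in affine Coxeter groups}

Let $W$ be the affine Coxeter group of an irreducible root system $\Phi$. For a tuple $\bt$ of reflections put
\[
\Psi(\bt)=\{\alpha\in\Phi\mid s_\alpha\in p(\langle\bt\rangle)\}.
\]
This is a root system with Weyl group $p(\langle\bt\rangle)$, and it depends only on the orbit of $\bt$. For $\Psi\subseteq\Phi$, a \defn{$\Psi$-space} is a linear subspace spanned by elements of $\Psi$. Let $d_\Psi(w)$ be the least dimension of a $\Psi$-space containing $\Mov(w)$. It is defined whenever $w=\pi(\bt)$ and $\Psi\supseteq\Psi(\bt)$, and it can only decrease when $\Psi$ is enlarged.

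\begin{proposition}\label{prop:affine}
Let $\bt$ be a reflection factorization of $w\in W$ of length $N$. Put $\Psi=\Psi(\bt)$, $d=d_\Psi(w)$ and $d_0=\dim\Mov(p(w))$.
\begin{enumerate}
\item[(a)] We have $N\ge 2d-d_0$.
\item[(b)] The tuple $\bt$ is equivalent to a tuple of length at most $2d-d_0$ followed by doubles.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=p(w)$ and $U_0=\Mov(u)$. The element $u$ has reflection length $d_0$ in the Weyl group of $\Psi$, and $U_0$ is a $\Psi$-space.

(a) By Theorem \ref{thm:LR} some braid transforms $p(\bt)$ into $d_0$ reflections followed by doubles. Applied to $\bt$, it yields a factorization of $w$ whose roots lie in $\Psi$ and span a space of dimension at most $d_0+(N-d_0)/2$. This space contains $\Mov(w)$, so $d\le(N+d_0)/2$.

(b) Let $U$ be a $\Psi$-space of dimension $d$ containing $\Mov(w)$. Then $U_0\subseteq U$. A simple system of $\Psi\cap U_0$ extends to one of $\Psi\cap U$, and this extends to a simple system $\Delta$ of $\Psi$ \cite[VI.1.7, Proposition 24]{Bou68}. Thus $\Delta\cap U_0$ and $\Delta\cap U$ are bases of $U_0$ and $U$, and $u$ lies in the standard parabolic subgroup belonging to $\Delta\cap U_0$. Write $\Delta\setminus U_0=\{\alpha_1,\ldots,\alpha_k\}$.

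Apply Theorem \ref{thm:split} to $p(\bt)$ in the Weyl group of $\Psi$, and sort the doubles by their roots. Applying the same braid to $\bt$, we get
\[
\bt\sim(\bt_0,\bt_1,\ldots,\bt_k).
\]
Here the roots of $\bt_0$ lie in $U_0$, and for $j\ge1$ the block $\bt_j$ consists of a positive even number of reflections of the form $s_{\alpha_j,l}$.

These reflections lie in the dihedral group $\langle s_{\alpha_j,0},s_{\alpha_j,1}\rangle$. By Lemma \ref{lem:dihedral}(a), $\bt_j$ is equivalent to two such reflections followed by doubles. Its product is the translation by $n_j\alpha_j^\vee$ for some $n_j\in\ZZ$, and the two reflections are equal if $n_j=0$.

The element $w_0=\pi(\bt_0)$ has linear part $u$. So $\Mov(w_0)$ is a translate of $U_0$ contained in $U_0$, that is, $\Mov(w_0)=U_0$. Hence $w_0$ fixes a point. Carter's formula in the stabilizer of this point gives $\ell_T(w_0)\le d_0$. By Corollary \ref{cor:finord}, $\bt_0$ is equivalent to at most $d_0$ reflections followed by doubles.

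Finally put $\mu=\sum_jn_j\alpha_j^\vee$. Then $w(0)=w_0(\mu)\in\mu+U_0$, while $w(0)\in\Mov(w)\subseteq U$. Thus $\mu\in U$, and so $n_j=0$ whenever $\alpha_j\notin U$. Exactly $d-d_0$ of the $\alpha_j$ lie in $U$. Moving all doubles to the end leaves at most $d_0+2(d-d_0)$ other entries.
\end{proof}

\begin{theorem}\label{thm:affine}
A reflection factorization $\bt$ of $w\in W$ reduces if and only if $d_{\Psi(\bt)}(w)=d_\Phi(w)$. In particular, $\bt$ reduces if the linear parts of its entries generate $W_\Phi$.
\end{theorem}

\begin{proof}
Part (a) of Proposition \ref{prop:affine} gives $\ell_T(w)\ge2d_\Phi(w)-d_0$. By appending doubles we find a factorization of $w$ with root system $\Phi$, and part (b) then gives equality. (This formula is \cite[Theorem A]{LMPS19}.) If $d_{\Psi(\bt)}(w)=d_\Phi(w)$, then $\bt$ reduces by (b).

Conversely, let $\bt$ be equivalent to a reduced tuple $\mathbf r$ followed by doubles. Then $\Psi(\mathbf r)\subseteq\Psi(\bt)$, and (a) applied to $\mathbf r$ yields
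\[
2d_\Phi(w)-d_0=\ell_T(w)\ge2d_{\Psi(\mathbf r)}(w)-d_0\ge2d_{\Psi(\bt)}(w)-d_0\ge 2d_\Phi(w)-d_0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:affine}
Every reflection factorization in $W$ reduces if and only if $\Phi$ is of type $A_1$, $A_2$, $A_3$ or $A_4$.
\end{corollary}

\begin{proof}
For roots $\beta_1,\ldots,\beta_k$ and integers $n_1,\ldots,n_k$, the tuple
\begin{equation}\label{eq:transl}
\bt=(s_{\beta_1,n_1},s_{\beta_1,0},\ldots,s_{\beta_k,n_k},s_{\beta_k,0})
\end{equation}
is a factorization of the translation $w$ by $\lambda=\sum_in_i\beta_i^\vee$, and $\Mov(w)=\{\lambda\}$. We distinguish three cases.

\textit{Case 1: $\Phi$ is not of type $A$.} Then $\Phi$ contains a subsystem of type $B_2$, $G_2$ or $D_4$. Each of these is spanned by pairwise orthogonal roots $\beta_1,\ldots,\beta_k$ and contains a root $\gamma$ proportional to none of them. Choose the $n_i$ so that $\lambda$ is a non-zero multiple of $\gamma$. For the tuple \eqref{eq:transl} we have $\Psi(\bt)=\{\pm\beta_1,\ldots,\pm\beta_k\}$, so $d_{\Psi(\bt)}(w)\ge2>1=d_\Phi(w)$. Hence $\bt$ does not reduce.

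In the remaining cases $\Phi=\{\varepsilon_i-\varepsilon_j\mid i\ne j\}\subseteq\RR^n$ is of type $A_{n-1}$.

\textit{Case 2: $n\ge6$.} Take for the $\beta_i$ the roots $\varepsilon_1-\varepsilon_3$, $\varepsilon_2-\varepsilon_3$, $\varepsilon_6-\varepsilon_4$, $\varepsilon_6-\varepsilon_5$, and let all $n_i=1$. Then $\lambda=(1,1,-2,-1,-1,2,0,\ldots,0)$, and $\Psi(\bt)$ is of type $A_2\times A_2$. Neither of the two components of $\lambda$ is a multiple of a root, so $d_{\Psi(\bt)}(w)=4$. On the other hand,
\[
\lambda=(\varepsilon_1-\varepsilon_4)+(\varepsilon_2-\varepsilon_5)+2(\varepsilon_6-\varepsilon_3)
\]
shows that $d_\Phi(w)\le3$. Again $\bt$ does not reduce.

\textit{Case 3: $n\le5$.} Let $\bt$ be any factorization of any $w\in W$. The $\Phi$-spaces correspond to the set partitions $\mathcal P$ of $\{1,\ldots,n\}$: the space $U_{\mathcal P}$ consists of the vectors with coordinate sum zero on each block, and it has dimension $n-|\mathcal P|$. Following the terminology of \cite{Weg26a}, call a non-empty set $B\subseteq\{1,\ldots,n\}$ \defn{balanced} if $\sum_{i\in B}v_i=0$ for all $v\in\Mov(w)$. Then $\Mov(w)\subseteq U_{\mathcal P}$ if and only if all blocks of $\mathcal P$ are balanced. If $B'\subsetneq B$ are balanced, so is $B\setminus B'$. Hence every partition into balanced sets can be refined to a partition into minimal balanced sets.

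All partitions into minimal balanced sets have the same number of blocks. Indeed, each balanced singleton is a block of every such partition. The set $E$ of the remaining points has at most five elements and is divided into blocks of size at least two. If $E$ is non-empty, there is one such block if $E$ is minimal balanced, and there are two otherwise. Consequently $\dim U_{\mathcal P}=d_\Phi(w)$ for every partition $\mathcal P$ into minimal balanced sets.

The group $p(\langle\bt\rangle)$ is generated by transpositions. So $\Psi(\bt)=\Phi\cap U_{\mathcal Q}$, where $\mathcal Q$ is the partition into its orbits, and the blocks of $\mathcal Q$ are balanced. Refine $\mathcal Q$ to a partition $\mathcal P$ into minimal balanced sets. Then $U_{\mathcal P}$ is a $\Psi(\bt)$-space of dimension $d_\Phi(w)$ containing $\Mov(w)$, and $\bt$ reduces by Theorem \ref{thm:affine}.
\end{proof}

\section{Reflection factorizations in indefinite Coxeter groups}

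Until Section \ref{sec:proofs}, $(W,S)$ is indefinite. Theorem \ref{thm:C} will follow from a rule for combining taut tuples.

\begin{proposition}\label{prop:comb}
Let $\bt$ and $\bt'$ be non-empty taut tuples. There is a reflection $y$ such that $(\bt,y\bt'y)$ is taut.
\end{proposition}

The proof is a ping-pong argument. Its difficulty is that $y$ has to be in general position with respect to a whole Hurwitz orbit, which is usually infinite. We overcome this by showing that the partial products occurring in the orbit of a taut tuple have bounded complexity. The model for this step is the theorem of Birman and Series \cite{BS85} that simple geodesics on a hyperbolic surface are sparse.

\subsection{Projections to cosets}
By Caprace and Fujiwara \cite[Section 4]{CF10}, $W$ contains a rank one isometry of its Davis complex. By Sisto \cite{Sis18}, such an element lies in a virtually cyclic subgroup that is hyperbolically embedded in the sense of \cite{DGO17}. This subgroup is infinite, and it is proper because $W$ is not virtually cyclic. By \cite[Theorem 6.14]{DGO17}, a group with a proper infinite hyperbolically embedded subgroup also has one of the form $\ZZ\times K_0$, where $K_0$ is its maximal finite normal subgroup.

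In our case $K_0$ is trivial. Indeed, its parabolic closure is finite and normal. It is therefore of the form $W_I$ with $I$ a union of components of the Coxeter diagram, which forces $I=\emptyset$.

Thus there is an infinite cyclic subgroup $H=\langle g\rangle$ which is hyperbolically embedded with respect to some set $X\subseteq W$. Let $\Gamma$ be the Cayley graph of $W$ for the alphabet $X\sqcup(H\setminus\{e\})$, with metric $\dist$. We call the left cosets of $H$ \defn{lines}. An edge with a label from $H\setminus\{e\}$ joins two points of one line $Y$, and we call it a \defn{$Y$-edge}. Each line has diameter $1$. For points $z$ and $z'=zg^k$ of a line we write $z'-z=k$; this orders the line. The stabilizer of a line is conjugate to $H$ and acts on the line freely by translations. In particular, no reflection stabilizes a line.

The only further property we need follows from the isolated components lemma \cite[Lemma 2.4]{HO13}, together with the local finiteness of the relative metric on $H$. There is an integer $C>0$ for which the following holds.
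\begin{enumerate}
\item[$(*)$] If a closed path in $\Gamma$ is composed of at most four geodesics and contains exactly one $Y$-edge, then the endpoints $z,z'$ of that edge satisfy $|z'-z|\le C$.
\end{enumerate}

For $u\in W$ let $\pr_Y(u)$ be the set of points of $Y$ closest to $u$. A geodesic from $u$ to such a point contains no $Y$-edge, so $\pr_Y(u)$ is finite by $(*)$. Let $u_Y$ be its least element and put
\[
\delta_Y(u,v)=v_Y-u_Y\in\ZZ.
\]
Then $\delta_Y(u,v)+\delta_Y(v,z)=\delta_Y(u,z)$ and $\delta_{xY}(xu,xv)=\delta_Y(u,v)$ for all $u,v,z,x\in W$. We say that $Y$ is \defn{large} for $(u,v)$ if $|\delta_Y(u,v)|>C$.

If a geodesic from $u$ to $v$ contains a $Y$-edge, then
\begin{equation}\label{eq:through}
\dist(u,v)=\dist(u,Y)+1+\dist(Y,v),
\end{equation}
and this edge is preceded by exactly $\dist(u,Y)$ edges. If $Y$ is large for $(u,v)$, then every geodesic from $u$ to $v$ contains a $Y$-edge, by $(*)$ applied to the quadrilateral $u,u_Y,v_Y,v$. So only finitely many lines are large for $(u,v)$, and all geodesics from $u$ to $v$ pass through them in the same order, namely by increasing distance from $u$.

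Part (a) of the next lemma is a form of Behrstock's inequality \cite{Beh06}. Part (b) and its proof are adapted from Hull and Osin \cite[Lemma 3.9]{HO13}.

\begin{lemma}\label{lem:proj}
Let $u,v\in W$.
\begin{enumerate}
\item[(a)] Let $Y\ne Z$ be lines, $y\in Y$ and $z\in Z$. If $Y$ is large for $(z,v)$, then $Z$ is not large for $(y,v)$.
\item[(b)] Let $Y_1,\ldots,Y_m$ be the lines with $|\delta_Y(u,v)|>2C$, in order from $u$ to $v$. For every $z\in W$ there is $i\in\{0,\ldots,m\}$ such that $\delta_{Y_j}(z,v)=0$ for $j<i$ and $\delta_{Y_j}(u,z)=0$ for $j>i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:through} we have $\dist(Z,v)+1\ge\dist(z,v)\ge2+\dist(Y,v)$, so $\dist(Z,v)>\dist(Y,v)$. If $Z$ were large for $(y,v)$, the opposite inequality would hold too.

(b) Suppose that $Z$ is large for $(u,v)$ and that some geodesic from $u$ to $v$ has a $Y$-edge before its $Z$-edge. We claim that $\pr_Y(v)$ is the set of points of $Y$ closest to $Z$. Every $y\in Y$ satisfies
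\[
\dist(y,v)\le\dist(y,Z)+1+\dist(Z,v).
\]
If $y\in\pr_Y(v)$, then by \eqref{eq:through} there is a geodesic from $u$ to $v$ with a $Y$-edge ending in $y$. Its $Z$-edge comes after $y$, so equality holds for this $y$. The two sides therefore have the same minimum on $Y$ and attain it at the same points. This proves the claim.

Let $i$ be the greatest index such that $Y_i$ is large for $(u,z)$, or $i=0$ if there is none. Let $j<i$. Follow a geodesic from $u$ to $v$ up to the start of its $Y_i$-edge, step to a point of $\pr_{Y_i}(z)$, and continue along a geodesic to $z$. By \eqref{eq:through} this is a geodesic from $u$ to $z$, and it has a $Y_j$-edge before its $Y_i$-edge. Applying the claim to $(u,v)$ and to $(u,z)$ gives $\pr_{Y_j}(v)=\pr_{Y_j}(z)$, so $\delta_{Y_j}(z,v)=0$.

If $i<m$, then $Y_{i+1}$ is not large for $(u,z)$, hence it is large for $(v,z)$. The same argument with $u$ and $v$ interchanged gives $\delta_{Y_j}(u,z)=0$ for $j>i+1$.
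\end{proof}

For a line $Y$ put $f_Y(v)=\delta_Y(e,v)$. Let $h_Y=zgz^{-1}$ with $z\in Y$; this element generates the stabilizer of $Y$. We have $f_Y(e)=0$ and $f_Y(h_Yv)=f_Y(v)+1$.

\begin{lemma}\label{lem:ping}
Let $Y$ be a line and let $A=A^{-1}\subseteq W$ be a set on which $f_Y$ is bounded and none of whose elements stabilizes $Y$. For every sufficiently large integer $K$, the inequality $|f_Y(v)|>K$ implies $|f_Y(av)|\le K$ for all $a\in A$.
\end{lemma}

\begin{proof}
Fix $z\in Y$. The numbers $\delta_Z(e,z)$ are bounded as $Z$ runs over all lines, because only finitely many lines are large for $(e,z)$. Hence $f_Y(az)=f_Y(a)+\delta_{a^{-1}Y}(e,z)$ is bounded in absolute value by some $K_1$ independent of $a\in A$. Let $K\ge K_1+C$. If $|f_Y(v)|>K$, then $Y$ is large for $(a^{-1}z,v)$, so $aY$ is large for $(z,av)$. By Lemma \ref{lem:proj}(a), $Y$ is not large for $(az,av)$. Thus $|f_Y(av)|\le K_1+C$.
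\end{proof}

We measure the complexity of $v\in W$ by the size of the finite set
\[
\Sp(v)=\{k>2C\mid k=|\delta_Y(e,v)|\text{ for some line }Y\}.
\]
Note that $\Sp(v^{-1})=\Sp(v)$.

\begin{lemma}\label{lem:unbounded}
The function $v\mapsto|\Sp(v)|$ is unbounded on $W$.
\end{lemma}

\begin{proof}
Fix $s\in S$ and write $f=f_H$. Take $K\ge|f(s)|$ as in Lemma \ref{lem:ping} for $Y=H$ and $A=\{s\}$. If $|f(x)|\le K$ and $|k|>2K$, then $|f(g^kx)|>K$ and therefore $|f(sg^kx)|\le K$.

Choose integers $k_1>2K+2C$ and $k_{i+1}>k_i+4K$. Put $v_i=g^{k_1}s\cdots g^{k_i}s$, with $v_0=e$, and let $v=v_m$. By the preceding remark and induction, $|f(v_{i-1}^{-1})|\le K$ and $|f(v_{i-1}^{-1}v)-k_i|\le K$ for $1\le i\le m$. Hence
\[
\delta_{v_{i-1}H}(e,v)=f(v_{i-1}^{-1}v)-f(v_{i-1}^{-1})\in[k_i-2K,k_i+2K].
\]
These intervals are disjoint and lie above $2C$, so $|\Sp(v)|\ge m$.
\end{proof}

\subsection{Partial products of taut tuples}
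For $\bt\in T^N$ put
\[
\Pre(\bt)=\{r_1\cdots r_i\mid(r_1,\ldots,r_N)\sim\bt,\ 1\le i\le N\}.
\]
By Lemma \ref{lem:descent}, $\bt$ is taut if and only if $e\notin\Pre(\bt)$.

We recall the topological meaning of this set; see \cite[Chapters 1 and 9]{FM12}. Let $\DD$ be a disc with $N$ punctures and a base point $o\in\partial\DD$. Let $\gamma_1,\ldots,\gamma_N$ be the standard loops around the punctures, so that $\gamma_1\cdots\gamma_N$ is the boundary loop. Define $\rho\colon\pi_1(\DD,o)\to W$ by $\rho(\gamma_j)=t_j$. The braid group is the mapping class group of $\DD$, and its action on $\pi_1(\DD,o)$ induces the Hurwitz action. The simple loops at $o$ enclosing $i\ge1$ punctures are, up to orientation, the images of $\gamma_1\cdots\gamma_i$ under the braid group. Their images under $\rho$ are thus exactly the elements of $\Pre(\bt)$ and their inverses. In particular, $\bt$ is taut if and only if no simple closed curve that encloses at least one puncture lies in the kernel of $\rho$.

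\begin{proposition}\label{prop:sparse}
Let $\bt\in T^N$ be taut with product $w$. Then $|\Sp(a)|\le|\Sp(w)|+6N$ for all $a\in\Pre(\bt)$.
\end{proposition}

\begin{proof}
For $k>2C$ let $L_k(u,v)$ be the set of lines with $|\delta_Y(u,v)|=k$, ordered from $u$ to $v$. Consider a triple $u,v,z\in W$. For each of its three sides, Lemma \ref{lem:proj}(b) makes no assertion about at most two lines, namely $Y_i$ and $Y_{i+1}$. Call $k$ \defn{regular} for the triple if none of these lines has the value $|\delta_Y|=k$ on its side. At most six values of $k$ are not regular.

If $k$ is regular, then $L_k(u,v)$ is the disjoint union of an initial segment on which $z_Y=v_Y$ and a final segment on which $z_Y=u_Y$. The initial segment equals $L_k(u,v)\cap L_k(u,z)$. By symmetry it is also an initial segment of $L_k(u,z)$, and in both sets it is ordered by the distance from $u$. The same holds at the corners $v$ and $z$.

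Put $w_j=t_1\cdots t_j$. Replacing $\bt$ by an equivalent tuple, we may assume that $a=w_i$. Suppose that the assertion fails. Then there is $k\in\Sp(a)\setminus\Sp(w)$ which is regular for all triples $(e,w_{j-1},w_j)$ with $2\le j\le N$. We use $k$ to construct a simple closed curve in the kernel of $\rho$.

\textit{Step 1: Construction of the curve.} Represent the $\gamma_j$ and the products $\eta_j=\gamma_1\cdots\gamma_j$ by simple loops meeting only in $o$, where $\eta_1=\gamma_1$ and $\eta_N=\partial\DD$. They cut $\DD$ into $N$ once-punctured monogons, bounded by the $\gamma_j$, and $N-1$ triangles with sides $\eta_{j-1},\gamma_j,\eta_j$. On each of these loops $\eta$, mark one point for every line in $L_k(e,\rho(\eta))$, in the given order.

In the triangle with sides $\eta_{j-1},\gamma_j,\eta_j$, identify $L_k(e,t_j)$ with $L_k(w_{j-1},w_j)$ by left multiplication with $w_{j-1}$. Since $k$ is regular, each line that occurs on this triangle occurs on exactly two sides. By the description above, the corresponding points can be joined by pairwise disjoint arcs cutting off the corners.

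The reflection $t_j$ interchanges $e$ and $t_j$. So it acts on $L_k(e,t_j)$ as an order-reversing involution, and it fixes no line. In the monogon bounded by $\gamma_j$, join the points belonging to $Y$ and $t_jY$ by nested disjoint arcs, each of which separates the puncture from the corner $o$.

There are no marked points on $\partial\DD$, because $k\notin\Sp(w)$. There is at least one on $\eta_i$, because $k\in\Sp(a)$. The arcs therefore form a non-empty family of disjoint simple closed curves. Let $c$ be one of them.

\textit{Step 2: The curve $c$ encloses a puncture.} Otherwise the loops would cut the disc bounded by $c$ into pieces. An outermost piece would be an unpunctured bigon between one of our arcs and a segment of a loop. But an arc in a triangle joins two different loops, and an arc in a monogon encloses the puncture together with the segment between its endpoints.

\textit{Step 3: The curve $c$ lies in the kernel of $\rho$.} In the universal cover of $\DD$ fix a lift $\tilde o$ of $o$, and label the lift $\gamma\tilde o$ by $\rho(\gamma)$. A lift of one of our loops joins two vertices with labels $u,v$, and its marked points correspond to the lines in $L_k(u,v)$. To the point belonging to $Y$ attach the set $\{u_Y,v_Y\}\subseteq Y$. This assignment is equivariant with respect to $\rho$.

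Both ends of a lifted arc receive the same set. For arcs in triangles this holds by the description of regular values. The vertices of a lifted monogon are labelled alternately $u$ and $ut_j$, and a lifted arc joins two consecutive sides. If it starts at the point for $Y\in L_k(e,t_j)$ on the side from $u$ to $ut_j$, then it ends at the point for $t_jY$ on a side from $ut_j$ to $u$. These points correspond to the lines $uY$ and $ut_j\cdot t_jY=uY$, so they too receive the same set.

The attached set is thus constant along a lift of $c$. Let $\gamma$ be the deck transformation that represents $c$ and preserves this lift. Then $\rho(\gamma)$ preserves a two-element subset of a line. So it stabilizes the line and acts on it as a translation with a finite orbit. Hence $\rho(\gamma)=e$.

Steps 2 and 3 contradict the tautness of $\bt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comb}]
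Let $A$ consist of the elements of $\Pre(\bt)\cup\Pre(\bt')$ and their inverses. Then $e\notin A$, and by Proposition \ref{prop:sparse} there is $b$ with $|\Sp(a)|\le b$ for all $a\in A$. By Lemma \ref{lem:unbounded} choose $v$ with $|\Sp(v)|\ge b+3$. Let $Y_1,\ldots,Y_m$ be the lines of Lemma \ref{lem:proj}(b) for the pair $(e,v)$, and put $Y=Y_m$, $f=f_Y$ and $h=h_Y$.

Let $a\in A$ and let $i$ be the index given by Lemma \ref{lem:proj}(b) for $z=a$. If $i\ge m-1$, then $\delta_{Y_j}(e,a)=\delta_{Y_j}(e,v)$ for all $j\le m-2$. This would give $|\Sp(a)|\ge b+1$. Hence $m>i+1$, and so $f(a)=0$. Since $f(h^j)=j$ and $a\ne e$, the element $a$ does not stabilize $Y$.

Fix $s\in S$ and take $K$ as in Lemma \ref{lem:ping} for the set $A\cup\{s\}$. Put
\[
O=\{x\in W\mid|f(x)|>K\},\qquad M=2K+1,\qquad y=h^Msh^{-M}\in T.
\]
Every element of $A\cup\{s\}$ maps $O$ into $W\setminus O$. If $x\notin O$, then $h^{-M}x\in O$, so $sh^{-M}x\notin O$ and $K<f(yx)\le3K+1$. Thus $y$ maps $W\setminus O$ into a proper subset of $O$. It follows that
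\begin{equation}\label{eq:free}
ya_1\,ya_2\cdots ya_r\ne e\qquad\text{for all }r\ge1\text{ and }a_1,\ldots,a_r\in A.
\end{equation}

Now let $\DD$ and $\rho$ be the punctured disc and the homomorphism belonging to $(\bt,y\bt'y)$. Cut $\DD$ along an arc $\kappa$ from $o$ to another boundary point into two discs $\DD_1$ and $\DD_2$, which contain the standard loops for $\bt$ and for $y\bt'y$, respectively. A simple loop at $o$ in $\DD_1$ that encloses a puncture has its image in $A$. For $\DD_2$ the image lies in $yAy$.

Let $c$ be a simple closed curve in $\DD$ that encloses a puncture, isotoped so as to meet $\kappa$ transversally in as few points as possible. If $c$ misses $\kappa$, then its image under $\rho$ is conjugate to an element of $A$ and is not $e$. Otherwise $\kappa$ cuts $c$ into simple arcs which lie alternately in $\DD_1$ and $\DD_2$. By minimality, each arc encloses a puncture together with the segment of $\kappa$ between its endpoints. Sliding both endpoints along $\kappa$ to $o$ turns it into a simple loop in $\DD_1$ or $\DD_2$ that encloses a puncture. So the image of $c$ is conjugate to a product $a_1(ya_2y)\cdots a_{2r-1}(ya_{2r}y)$ with $r\ge1$ and all $a_j\in A$. By \eqref{eq:free} it is not $e$. Hence $(\bt,y\bt'y)$ is taut.
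\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The tuple of the $n$ simple reflections is taut, since by (D1) fewer than $n$ reflections cannot generate $W$. Proposition \ref{prop:comb}, with $\bt'$ of length one, extends it step by step to a taut tuple $(t_1,\ldots,t_N)$ that generates $W$. Let $x$ be its product. The reversed tuple is taut too, so by Proposition \ref{prop:comb} there is $y\in T$ such that
\[
(t_1,\ldots,t_N,\,yt_Ny,\ldots,yt_1y)
\]
is taut. This tuple generates $W$, and its product $(xyx^{-1})\,y$ is a product of two reflections. By Lemma \ref{lem:descent} the product is not $e$, so it has reflection length $2$.
\end{proof}

\subsection{Proofs of the classification theorems}\label{sec:proofs}
Let $(W,S)$ now be arbitrary. Reflections from different irreducible components commute, and a Hurwitz move merely interchanges them. A tuple thus splits into one part for each component, and its orbit consists of the shuffles of tuples from the orbits of the parts. Reflection length is additive over the components. Therefore a tuple reduces if and only if all its parts reduce, and it generates $W$ if and only if each part generates its component.

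\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $(W,S)$ is irreducible. The finite case is Theorem \ref{thm:LR} and the affine case is Corollary \ref{cor:affine}. In the indefinite case the tuples of Theorem \ref{thm:C} do not reduce.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (a)$\Rightarrow$(b) follows from Theorems \ref{thm:LR} and \ref{thm:affine}. If (a) fails, take a tuple as in Theorem \ref{thm:C} in an indefinite component and append the simple reflections of the other components. The result generates $W$ and does not reduce. This proves (b)$\Rightarrow$(a).

Clearly (c) implies (b). Finally assume (a) and let $\bt$ be any tuple of reflections. The group $W$ is virtually abelian, hence so is $\langle\bt\rangle$. By (D1) the latter is a Coxeter group of finite rank in which the entries of $\bt$ are reflections. It contains no non-abelian free group, so it has no indefinite component. The implication (a)$\Rightarrow$(b) for $\langle\bt\rangle$ gives (c).
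\end{proof}

\section{Characterization of parabolic quasi-Coxeter elements}

We conclude with the second application of Theorem \ref{thm:split}. Let $(W,S)$ be a Coxeter system of rank $n$. All conditions in Theorem \ref{thm:D} are invariant under conjugation.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We start with the \textit{if} direction. Put $m=\ell_T(x)$ and assume that $P(x)=W_I$ with $|I|\le m$. Let $(t_1,\ldots,t_n)$ be a reduced factorization of $w$ that generates $W$. Since $x\le_Tw$, we can write $w=xr_1\cdots r_{n-m}$ with $r_i\in T$. Then
\[
(t_1,\ldots,t_n,r_{n-m},\ldots,r_1)
\]
is a factorization of $x$ of length $2n-m$ that generates $W$. By Theorem \ref{thm:split} it is equivalent to a factorization $\bu$ of $x$ with $\langle\bu\rangle=W_I$, followed by at least $n-|I|$ doubles. The length of $\bu$ is at least $m$ and at most
\[
2n-m-2(n-|I|)=2|I|-m\le m.
\]
Hence $|I|=m$ and $\bu$ is reduced. So $x$ is a quasi-Coxeter element of $W_I$, and $P(x)$ has rank $\ell_T(x)$.

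For the \textit{only if} direction we may assume that $x=r_1\cdots r_m$ with $\langle r_1,\ldots,r_m\rangle=W_I$ and $|I|=m$. Appending the elements of $S\setminus I$ gives an $n$-tuple $\bt$ that generates $W$. Let $w=\pi(\bt)$. The tuple $\bt$ followed by a reduced factorization of $w^{-1}$ is a generating factorization of $e$. By Theorem \ref{thm:split} for the empty subset of $S$, its length $n+\ell_T(w)$ is at least $2n$. Thus $\bt$ is reduced, $w$ is a quasi-Coxeter element, $\ell_T(x)=m$ and $x\le_Tw$. Finally, $P(x)\subseteq W_I$ has rank at most $m$.
\end{proof}

\end{document}
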